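\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\td}{\widetilde D}
\newcommand{\cA}{\mathcal A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\cd}{cd}

\title{Optimized Schwarz Waveform Relaxation with\\ Transmission Conditions of Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The speed of Schwarz waveform relaxation for advection reaction diffusion equations is governed by a complex best approximation problem. Its asymptotic solution is known for Robin and Ventcel conditions, which have one and two parameters. We treat rational conditions with any number $n$ of parameters, in any dimension $d\ge2$, and determine the logarithm of the best convergence factor up to a factor $1+o(1)$, uniformly in $n$. No relation between the mesh size $h$, the time step and the overlap $L$ is assumed. For fixed $n$ and the usual time steps, the best factor is $1-Ch^{1/(2n)}$ without overlap and $1-CL^{1/(2n+1)}$ with overlap, to leading order. The optimizer is then unique, and we give the constants and parameters in closed form. For any prescribed mesh independent convergence factor, we find the least number of parameters up to a bounded additive error. We also show that the optimal Ventcel condition is unique for every overlap, and that no polynomial condition of fixed degree improves on its exponents.
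\end{abstract}

\section{Introduction}

In Schwarz waveform relaxation, an evolution problem is solved repeatedly on space-time subdomains, which exchange data through transmission conditions. For diffusive problems in one dimension, the best Robin and first order conditions were found in \cite{GH,BGH}. Bennequin, Gander, Gouarin and Halpern \cite{BGGH} solved the two-dimensional problem asymptotically for Robin and Ventcel conditions, with $\Delta t$ proportional to $h$ or to $h^2$. More recently, the Robin parameter for the one-dimensional heat equation was optimized on bounded time windows \cite{AGK}, which is a different extremal problem from the one studied here.

More parameters have been used for steady problems. Gander and Golub \cite{GG} cycled through several Robin parameters and obtained an arbitrarily weak dependence on $h$. Their frequencies fill a real interval, where the problem is that of Zolotarev and Wachspress \cite{W}. Dolean, Gander and Kyriakis \cite{DGK} reached the exponent $1/9$ for complex diffusion with two-sided Ventcel conditions, assuming equioscillation. For evolution problems the frequencies fill a two-dimensional part of a sector, and overlap introduces a weight. Elliptic function parameters have long been used for complex spectra \cite{EW}, and there are general bounds for Zolotarev numbers in terms of capacity \cite{Go,RTW}. These bounds leave a constant factor open. They therefore determine neither a convergence factor close to one nor the number of parameters needed for a given factor.

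The aim here is to solve the problem of \cite{BGGH} for all $n$ at once. When $n$ is small compared with $\log(1/h)$, the answer is given by a scalar recursion. Otherwise it is given by elliptic functions. The lower bounds hold against all complex coefficients and use no ansatz on the size of the parameters. Two tools come from elsewhere. We move pairs of zeros apart, as in the work of Fenton \cite{F} and of Hardin, Kendall and Saff \cite{HKS} on sums of translates. We also use a weighted form of the singular value inequality of Beckermann and Townsend \cite{BT}, and we exhibit matrices for which it is asymptotically sharp on a sector.

\section{Model Problem and Main Results}

Let $d\ge2$, $\nu>0$, $b\ge0$ and $\mathbf a=(a,c)\in\R\times\R^{d-1}$. We consider
\[
 \partial_tu+\mathbf a\cdot\nabla u-\nu\Delta u+bu=f
\]
on the subdomains $\Omega_1=(-\infty,L)\times\R^{d-1}$ and $\Omega_2=(0,\infty)\times\R^{d-1}$, with $L\ge0$. Each iteration solves the equation in $\Omega_i$, taking from the neighbor the interface value of $\mathcal B_iu$, where
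\[
 \mathcal B_i=\Big(\nu\nabla-\frac{\mathbf a}2\Big)\cdot\mathbf n_i+\frac12s(\mathcal Z),\qquad
 \mathcal Z=x_0^2+4\nu(\partial_t+c\cdot\nabla'-\nu\Delta').
\]
Here $x_0^2=a^2+4\nu b$, and primes denote tangential derivatives. The symbol of $\mathcal Z$ is $z^2$, where
\[
 z=\sqrt{x_0^2+4\nu\big(\nu|k|^2+i(\omega+c\cdot k)\big)},\qquad x:=\Re z\ge|\Im z| .
\]
We say that $s$ has \emph{degree $n$} if $s=P_e/P_o$, where $P(z)=P_e(z^2)+zP_o(z^2)$ is a nonzero complex polynomial of degree at most $n$. Robin conditions have degree $1$, and Ventcel conditions have degree $2$. With $\ell=L/(2\nu)$, the convergence factor \cite[Section 2]{BGGH} is
\[
 \rho(z)=\rho_0(z)e^{-\ell z},\qquad \rho_0(z)=\frac{s(z^2)-z}{s(z^2)+z}=\frac{P(-z)}{P(z)} .
\]

Let $\td$ be the set of values of $z$ for
\[
 \omega_m\le|\omega|\le\omega_M=\pi/\Delta t,\qquad k_m\le|k|\le k_M=\pi/h,
\]
where $\omega_m<\omega_M$ and $k_m<k_M$. If $L>0$, we allow $\omega_M$ and $k_M$ to be infinite. As in \cite{BGGH}, we assume that $x_0$, $k_m$ and $\omega_m$ are not all zero. Then $\td$ is closed, symmetric about the real axis and without isolated points, and
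\[
 x_*:=\min_{\td}x>0 .
\]
For fine meshes $x_*$ does not depend on $h$ or $\Delta t$. For $d=2$ it is the constant $A/4$ of \cite{BGGH}. The best approximation problem is
\begin{equation}\label{best}
 \delta_n^*=e^{-\eps_n^*}:=\inf_{\deg P\le n}\ \sup_{z\in\td}|\rho(z)| .
\end{equation}
We use the scales
\[
 r_t=\sqrt{4\nu\omega_M},\quad r_s=2\nu k_M,\quad r_M=\max(r_t,r_s),\quad \Lambda=\log\min(r_M,1/\ell).
\]
All limits are taken as $h,\Delta t,L\to0$, with no relation among them unless one is stated. The coefficients of the equation, $\omega_m$ and $k_m$ are fixed, and constants may depend on them. Table \ref{tab} summarizes the outcome.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}\hline
Conditions & No overlap & Overlap $L\asymp h$\\ \hline
Robin \cite{BGGH} & $h^{1/2}$ & $L^{1/3}$\\
Ventcel \cite{BGGH} & $h^{1/4}$ & $L^{1/5}$\\
Polynomial in $\mathcal Z$, of fixed degree $\ge1$ & $h^{1/4}$ & $L^{1/5}$\\
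Rational, of fixed degree $n$ & $h^{1/(2n)}$ & $L^{1/(2n+1)}$\\
Rational, of degree $n\asymp\log(1/h)$ & $1$ & $1$\\ \hline
\end{tabular}
\caption{Order of $1-\delta^*$ for $\Delta t\asymp h$ or $\Delta t\asymp h^2$.}\label{tab}
\end{table}

These conditions can be realized locally. If $P=\prod(z+p_j)$ with $p_j>0$, then $s/z$ is odd and has positive real part for $x>0$. Foster's expansion writes $s$ as a Ventcel symbol plus $\lfloor(n-1)/2\rfloor$ terms $\alpha_jz^2/(z^2+d_j)$ with $\alpha_j,d_j>0$. Each term requires one auxiliary unknown on the interface.

Problem \eqref{best} also covers two-sided and cyclic conditions. An even number $J$ of alternating solves with symbols $s_1,\dots,s_J$ multiplies the error by $e^{-J\ell z}\prod(s_i-z)/(s_i+z)$. Thus the degrees add, and $\ell$ is replaced by $J\ell$.

\subsection{Conditions of Moderate Degree}

\begin{theorem}[Existence and Uniqueness]\label{th:unique}
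The infimum in \eqref{best} is attained. The optimal symbol is unique, and has real coefficients, in each of the following cases:
\begin{enumerate}
\item[(a)] $n\le2$;
\item[(b)] $n$ is arbitrary and $\eps_n^*\le1/2$.
\end{enumerate}
In case (b) it is given by $P=\prod(z+p_j^*)$ with $0<p_1^*<\dots<p_n^*$. Moreover, $|\rho|$ attains its maximum in each of the $n+1$ parts into which the circles $|z|=p_j^*$ cut $\td$.
\end{theorem}

For $n=2$, this removes the smallness and compactness assumptions of \cite[Theorem 3.4]{BGGH}. To describe the solution, put
\[
 \Psi(y)=\max_{z\in\td}\Big(\frac1x-\frac y{|z|^2}\Big),\qquad y\ge0 .
\]
By Lemma \ref{lem:psi} below, there is exactly one $\eps=\eps_n>0$ for which positive $y_1,\dots,y_n$ satisfy
\begin{equation}\label{rec}
 y_0=0,\qquad y_{j+1}=\frac4{\eps^2\Psi(y_j)}\quad(0\le j<n),\qquad \eps\Psi(y_n)=\ell .
\end{equation}
We set $p_j=\eps_ny_j/2$ and $\psi_j=y_j\Psi(y_j)$, so that
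\begin{equation}\label{pj}
 p_j=\frac{2x_*}{\eps_n}\prod_{i=1}^{j-1}\frac4{\eps_n^2\psi_i}.
\end{equation}

\begin{theorem}[Moderate Degree]\label{th:mod}
For all $n,h,\Delta t,L$ such that $\eps_n\le2/5$,
\[
 |\eps_n^*-\eps_n|\le\eps_n^3 ,
\]
and $P=\prod(z+p_j)$ gives $\sup_{\td}|\rho|\le\exp(-\eps_n+\eps_n^3)$. If $n/\Lambda\to0$, then $\eps_n\to0$, and hence $1-\delta_n^*\sim\eps_n$. If $n$ is fixed, then $p_j^*\sim p_j$ for each $j$.
\end{theorem}

The closed forms involve one auxiliary function,
\[
 \psi_\infty(\eta)=\max_{\xi>0}\Big(\frac\eta\xi-\frac{\eta^2}{\xi^2+\min(\xi^2,1/(4\xi^2))}\Big).
\]
It equals $1/2$ for $\eta\le1/\sqrt2$ and tends to $1/4$ as $\eta\to\infty$.

\begin{corollary}[Fixed Degree]\label{cor:fixed}
For fixed $n$, the quantities in \eqref{pj} behave as follows.
\begin{enumerate}
\item If $L=0$ and $\Delta t=C_hh^2$, then $\psi_j\to\frac12$ for $j<n$. With $\sinh\sigma=\nu\pi C_h$,
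\[
 \eps_n^{2n}\sim\frac{8^nx_*}{2\sqrt2\,r_t\max(1,e^{-\sigma/2}\cosh\sigma)} .
\]
\item If $L=0$ and $\Delta t=C_hh$, then $\psi_j\to\frac12$ for $j<n/2$, and $\psi_j\to\frac14$ for $n/2<j<n$. For even $n$ we have $\psi_{n/2}\to\psi_\infty(\eta)$, where $\eta$ is the unique solution of $\eta^2/\psi_\infty(\eta)=2^{-n/2}x_*C_h$. Moreover,
\[
 \eps_n^{2n}\sim B_n\frac{8^nx_*}{2r_s},\qquad
 B_n=\begin{cases}2^{(n-1)/2},&n\text{ odd},\\ 2^{n/2-2}/\psi_\infty(\eta),&n\text{ even}.\end{cases}
\]
\item If $L>0$ and $\omega_M=k_M=\infty$, or if $L\asymp h$ and $\Delta t\asymp h^2$, then all $\psi_j\to\frac12$ and $\eps_n^{2n+1}\sim8^nx_*\ell$.
\item If $L\asymp h\asymp\Delta t$, then $\psi_j\to\frac12$ for $j\le n/2$, and $\psi_j\to\frac14$ for $j>n/2$. Moreover, $\eps_n^{2n+1}\sim2^{\lceil n/2\rceil}8^nx_*\ell$.
\end{enumerate}
\end{corollary}

For $n=2$, the Ventcel coefficients of \cite{BGGH} are $p\sim p_1$ and $q\sim4\nu/p_2$. The cases $n=1,2$ give back Theorems 2.1--2.6 of \cite{BGGH}, with one correction to the arXiv version. In case 2, for large $C_h$, its function $P(Q)$ contains $\sqrt{1+\sqrt{t^2+1}}$, whereas the real part of $\sqrt{t+i}$ calls for $\sqrt{t+\sqrt{t^2+1}}$. As $C_h\to\infty$ we find $p^4/k_M\to\nu x_*^3/2$, and that formula gives twice this value.

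The gain for $n>2$ requires rational symbols.

\begin{proposition}[Polynomial Conditions]\label{prop:poly}
Fix $m$. If $s$ is a complex polynomial of degree at most $m$ in $\mathcal Z$, then for small $h,\Delta t,L$,
\[
 \sup_{\td}|\rho|\ge1-C_m\max(r_M^{-1/4},\ell^{1/5}).
\]
\end{proposition}

\subsection{Conditions of High Degree}

Let $N(\eps)$ be the least $n$ with $\delta_n^*\le e^{-\eps}$. For $0\le\theta\le\pi/4$, the function
\[
 E_\theta(T)=\sum_{j\in\Z}\artanh\frac{\cos\theta}{\cosh((j+\frac12)T)},\qquad T>0,
\]
decreases continuously from $\infty$ to $0$. Let $T_\theta$ be its inverse, and define
\[
 M(\eps)=\frac{\Lambda_1}{T_{\pi/4}(\eps)}+\frac{\Lambda_2-\Lambda_1}{T_0(\eps)},\qquad
 \begin{aligned}\Lambda_2&=\log\min(r_M,\eps/\ell),\\ \Lambda_1&=\min(\Lambda_2,\log r_t).\end{aligned}
\]

\begin{theorem}[High Degree]\label{th:high}
Let $0<\underline\eps<\overline\eps<\infty$.
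\begin{enumerate}
\item[(a)] There is $C$ such that $|N(\eps)-M(\eps)|\le C$ for all $\eps\in[\underline\eps,\overline\eps]$ and all small $h,\Delta t,L$.
\item[(b)] $N(\eps)/M(\eps)\to1$ uniformly for $\eps\in[\underline\eps,\infty)$.
\item[(c)] If $n/\Lambda$ is bounded below by a positive constant, then $\eps_n^*\sim M^{-1}(n)$.
\end{enumerate}
\end{theorem}

Every sequence of data has a subsequence on which $n/\Lambda$ tends to zero or is bounded below. Theorems \ref{th:mod} and \ref{th:high} therefore determine $\log\delta_n^*$ asymptotically for all $n$. For example, let $L=O(h)$. Then for fixed $\eps$,
\[
 N(\eps)=O(1)+\log\frac1h\cdot
 \begin{cases}1/T_{\pi/4}(\eps),&\Delta t\asymp h^2,\\ 1/(2T_{\pi/4}(\eps))+1/(2T_0(\eps)),&\Delta t\asymp h.\end{cases}
\]
If $n\gg\log(1/h)$, then \eqref{mean} below gives $\eps_n^*\sim\pi^2n/(4\log(1/h))$ in the first case and $\eps_n^*\sim\pi^2n/(3\log(1/h))$ in the second.

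\section{Abstract Results}

Time plays no further role, and we write $z=e^{t+i\theta}$ with $|\theta|\le\pi/4$. For $q=e^{t'+i\phi}$, put
\begin{equation}\label{g}
 g(z,q)=\frac12\log\frac{|q+z||q+\bar z|}{|q-z||q-\bar z|}
 =2\sum_{m\text{ odd}}\frac{e^{-m|t-t'|}}m\cos m\theta\cos m\phi ,
\end{equation}
where $m\ge1$ and the series is valid for $t\ne t'$. Set $g(z,\infty)=0$. The function $g$ has the sign of $\Re q$. For $q>0$ it equals $\gamma_\theta(t-t')$, where
\[
 \gamma_\theta(t)=\artanh\frac{\cos\theta}{\cosh t}.
\]

Given $P$, cancel the common zeros of $P(z)$ and $P(-z)$, which does not change $|\rho|$. Let $q_1,\dots,q_n$ be the remaining zeros of $P(-z)$, completed by $\infty$. Averaging over $z$ and $\bar z$ shows that $\sup_{\td}|\rho|\le e^{-\eps}$ implies
\begin{equation}\label{sym}
 \sum_jg(z,q_j)+\ell x\ge\eps\qquad(z\in\td).
\end{equation}
If $P=\prod(z+p_j)$ with arbitrary $0<p_1\le\dots\le p_n$ and $t_j=\log p_j$, then
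\[
 -\log|\rho(z)|=F_p(z):=\sum_j\gamma_\theta(t-t_j)+\ell x .
\]
The function $F_p$ attains its minimum on $\td$, because $\ell>0$ whenever $\td$ is unbounded. With $t_0=-\infty$ and $t_{n+1}=\infty$, let
\[
 \cA_j=\{z\in\td:\ t_j\le t<t_{j+1}\},\qquad 0\le j\le n .
\]

\subsection{Equioscillation and Uniqueness}

\begin{lemma}\label{lem:kernel}
Let $\beta=\log(5/2)$. Then:
\begin{enumerate}
\item[(i)] $\gamma_\theta(t)>0.53$ for $|t|\le\beta$;
\item[(ii)] $\gamma_\theta''(t)>0$ for $|t|\ge\beta$;
\item[(iii)] $g(z,|q|)>g(z,q)$ if $|t-t'|\ge\beta$ and $q\ne|q|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $\artanh(2^{-1/2}/1.45)>0.53$. For $\tau\le2/5$,
\[
 \sum_{m\ge3\text{ odd}}m\tau^{m-1}=\frac{1+\tau^2}{(1-\tau^2)^2}-1<0.65<\cos\theta .
\]
So the first term dominates in the twice differentiated series \eqref{g}, which gives (ii). It also dominates in the series for $g(z,|q|)-g(z,q)$, because $1-\cos m\phi\le m^2(1-\cos\phi)$. This gives (iii).
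\end{proof}

\begin{lemma}[Positive Zeros]\label{lem:pos}
Suppose that $\sup_{\td}|\rho|\le e^{-\eps}$ with $\eps\le1/2$. Then there are positive $\hat q_1\le\dots\le\hat q_n$ with $F_{\hat q}\ge\eps$ on $\td$. The inequality is strict everywhere unless $P$ is proportional to $\prod(z+\hat q_j)$.
\end{lemma}
\begin{proof}
Replace each finite $q_j$ by $|q_j|$ and each infinite one by $1$. If $t$ is within $\beta$ of some $\log\hat q_j$, use Lemma \ref{lem:kernel}(i). Otherwise use \eqref{sym} and Lemma \ref{lem:kernel}(iii).
\end{proof}

For $0\le j\le n$, let $e_j\in\R^n$ have entry $-1$ in place $j$, entry $+1$ in place $j+1$, and zeros elsewhere, with places $0$ and $n+1$ omitted. Moving $(t_1,\dots,t_n)$ in the direction $e_j$ widens the $j$-th gap. By Lemma \ref{lem:kernel}(ii) and the monotonicity of $\gamma_\theta$ on each half-line,
\begin{equation}\label{move}
 \partial_{e_j}F_p(z)>0\quad\text{if }t_j<t_{j+1}\text{ and }\operatorname{dist}(t,[t_j,t_{j+1}])\ge\beta .
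\end{equation}

\begin{lemma}[Comparison]\label{lem:comp}
Let $0<p_1<\dots<p_n$ and $\eps\le1/2$. Suppose that each $\cA_j$ contains a point $z_j$ with $F_p(z_j)\le\eps$. Then $\sup_{\td}|\rho|>e^{-\eps}$ for every $P$ of degree at most $n$ that is not proportional to $\prod(z+p_j)$.
\end{lemma}
\begin{proof}
Suppose the contrary, and take $\hat q$ from Lemma \ref{lem:pos}. The strictness statement in that lemma excludes $\hat q=p$. The $e_j$ span $\R^n$ and sum to zero. We can therefore write
\[
 \log p-\log\hat q=\sum_j\lambda_je_j,
\]
where the $\lambda_j$ are nonnegative, not all zero, and $\lambda_i=0$ for some $i$.

Along the segment from $\log\hat q$ to $\log p$, the nodes are strictly ordered except possibly at the start, and the $i$-th gap shrinks or stays fixed at each end. By Lemma \ref{lem:kernel}(i), $\log|z_i|$ is at distance more than $\beta$ from the final nodes. It thus stays in the $i$-th gap, at distance more than $\beta$ from all nodes, along the whole segment. Now \eqref{move} gives $F_{\hat q}(z_i)<F_p(z_i)\le\eps$, a contradiction.
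\end{proof}

\paragraph{Proof of Theorem \ref{th:unique} (Existence and Uniqueness).}
Normalize the coefficients of a minimizing sequence and pass to a limit $P\ne0$. Then $|P(-z)|e^{-\ell x}\le\delta_n^*|P(z)|$ on $\td$. Since $\td$ has no isolated points, $P$ is a minimizer. In particular $\delta_n^*>0$.

\emph{Case (b).} By Lemma \ref{lem:pos}, a minimizer has the form $\prod(z+p_j^*)$ with $p_j^*>0$. Suppose that $F_{p^*}>\eps_n^*$ on some $\cA_j$, which may be empty. For small $\eta>0$, the compact set $\{F_{p^*}\le\eps_n^*+\eta\}$ avoids $\cA_j$, and on it $t$ is at distance more than $\beta$ from every node. By \eqref{move}, a small move in the direction $e_j$ strictly increases $F$ on this set. Elsewhere $F$ stays above $\eps_n^*$, because $\min(F,1)$ is continuous in the nodes uniformly on $\td$. This contradicts optimality.

So each $\cA_j$ contains a point where $F_{p^*}=\eps_n^*$, and in particular the $p_j^*$ are distinct. Lemma \ref{lem:comp} now gives uniqueness.

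\emph{Case (a).} We use the convexity of the constraints, as in \cite{BGH}, but only on part of $\td$. Write $\delta=\delta_n^*$. Any positive Robin parameter shows that $\delta<e^{-\ell x_*}$. So a minimizer has $P_o\ne0$, that is, $s=p+qz^2$, with $q=0$ if $n=1$. Also the set
\[
 D_1=\{z\in\td:\ \delta e^{\ell x}<1\}
\]
is nonempty. For $z\in D_1$, the constraint $|\rho(z)|\le\delta$ confines $s/z$ to a disk.

Suppose that $s_1\ne s_2$ are minimizers. Conjugating their coefficients gives minimizers $\bar s_1,\bar s_2$. Let $s$ be the average of these four symbols. It has real coefficients and satisfies $|\rho|\le\delta$ on $D_1$. Equality requires $s_1-s_2$ to vanish at both $z$ and $\bar z$. Since $s_1-s_2$ has at most one zero in the right half-plane, this can happen only at one real point $z_*$.

Reflect the zeros of $P=s+z$ that lie in the right half-plane across the imaginary axis. This does not increase $|\rho_0|$ for $x>0$, and it makes $\rho_0$ a nonconstant Blaschke product. The new real symbol, still called $s$, satisfies $|\rho|<\delta$ on $D_1\setminus\{z_*\}$. Outside $D_1$ it satisfies $|\rho|<e^{-\ell x}\le\delta$.

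By optimality, $z_*$ must exist and $|\rho(z_*)|=\delta$. Replace $s$ by $\lambda s$ with $\lambda>0$, which preserves $|\rho_0|<1$. Since $s(z_*^2)/z_*$ is positive and different from $1$, the derivative of $|\rho(z_*)|$ at $\lambda=1$ is nonzero. By compactness and the bound $|\rho|\le e^{-\ell x}$, a suitable $\lambda$ near $1$ gives $\sup|\rho|<\delta$. This is a contradiction. The minimizer is thus unique, and it is real by symmetry. \qed

\subsection{A Lower Bound from Cauchy Matrices}

The following is a weighted variant of \cite[Theorem 2.1]{BT}.

\begin{lemma}\label{lem:cauchy}
Let $z_j\in\td$ be finitely many points, not necessarily distinct, and let $X=\big(a_j\bar a_k/(z_j+\bar z_k)\big)$ with complex $a_j$. Suppose that $X\le\operatorname{diag}(\Gamma_j)$. Then every subspace of dimension greater than $n$ contains a vector $w\ne0$ with
\[
 w^*Xw\le(\delta_n^*)^2\sum_j\Gamma_je^{2\ell\Re z_j}|w_j|^2 .
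\]
\end{lemma}
\begin{proof}
Take a minimizer $P$ with common zeros cancelled, so that $P\ne0$ on $\td$. Put $R=\operatorname{diag}\rho_0(z_j)$ and $R'=\operatorname{diag}\rho_0(\bar z_j)$. The quotient
\[
 \frac{P(z)P(\zeta)-P(-z)P(-\zeta)}{z+\zeta}
\]
is a polynomial of degree less than $n$ in $z$. Hence $X-RXR'$ has rank at most $n$. Choose $w\ne0$ in its kernel and in the given subspace. Then $w^*Xw=(R^*w)^*X(R'w)$. The matrix $X$ is positive semidefinite, being the Gram matrix of exponentials in $L^2(0,\infty)$. The Cauchy--Schwarz inequality and $|\rho_0|\le\delta_n^*e^{\ell x}$ finish the proof.
\end{proof}

\subsection{Study of the Frequency Domain}

\begin{lemma}\label{lem:geom}
There are constants $r_0\ge1$ and $C$ such that, for small $h$ and $\Delta t$:
\begin{enumerate}
\item[(i)] $\td$ contains a curve with $|z|=r$ and $\arg z=\pi/4+O(1/r)$ for $r_0\le r\le r_t$, and a curve with $|z|=r$ and $\arg z=O(1/r)$ for $r_0\le r\le r_s$.
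\item[(ii)] Consider the set $\{z^2:z\in\td\}$ and the rectangle $0\le\Re\zeta\le r_s^2$, $|\Im\zeta|\le r_t^2$. Every point $\zeta$ of either set is within $C(1+|\zeta|^{1/2})$ of the other. In particular, on $\td$,
\[
 |z|\le Cr_M,\qquad |\theta|\le C\big(r_t^2/|z|^2+1/|z|\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a unit vector $e$ with $c\cdot e\ge0$. For (i), first fix $k=k_me$ and let $\omega$ run over $[\omega_m,\omega_M]$. Then fix $\omega=\omega_m$ and let $k$ run from $k_me$ to $k_Me$. For (ii), note that $z^2$ differs from $4\nu^2|k|^2+4i\nu\omega$ by $x_0^2+4i\nu c\cdot k$, and that $2\nu|k|\le|z|$. The lower cutoffs $\omega_m$ and $k_m$ cause only a bounded displacement.
\end{proof}

\begin{lemma}\label{lem:psi}
The function $\Psi$ is convex and strictly decreasing, with $\Psi(0)=1/x_*$ and $y\Psi(y)\le1/2$. The system \eqref{rec} determines a unique $\eps_n$. For small $h$ and $\Delta t$, and $2y\ge r_0$:
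\begin{enumerate}
\item[(i)] $y\Psi(y)\ge1/4$ if $2y\le r_M$;
\item[(ii)] every maximizer $z$ in $\Psi(y)$ has $|z|\le Cy$, and also $|z|\ge y/\sqrt2$ if $\Psi(y)\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The maximum is attained even if $\td$ is unbounded, since the function being maximized is positive for large $z$ and tends to zero. So $\Psi$ is an attained maximum of strictly decreasing affine functions. The inequality $1/x\le\sqrt2/|z|$ gives $y\Psi(y)\le1/2$ and the lower bound in (ii). Testing with $|z|=2y$ gives (i). The upper bound in (ii) follows from $1/x\ge\Psi(y)\ge1/(4y)$ if $2y\le r_M$, and from $|z|\le Cr_M$ otherwise.

The recursion in \eqref{rec} defines positive $y_1<\dots<y_n$ for $\eps$ in an open half-line, and these decrease as $\eps$ increases. So $\Psi(y_n)-\ell/\eps$ is continuous and strictly increasing there. It is positive for large $\eps$. At the lower end of the half-line, $y_n\to\infty$. The expression then becomes negative, either because $\td$ is bounded, or because $\ell>0$ and $\Psi(y_n)\le1/(2y_n)$. It therefore has exactly one zero.
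\end{proof}

\section{Optimization of Conditions of Moderate Degree}

When the zeros are far apart, only the two neighbors of $z$ matter, and the overlap acts as one more zero. For any positive ordered $p$, put
\[
 H_j(z,p)=\frac{2xp_j}{|z|^2}+\frac{2x}{p_{j+1}},\qquad p_0=0,\quad \frac2{p_{n+1}}=\ell .
\]
For $z\in\cA_j$ and $0<\eps\le1$ we have
\begin{equation}\label{lower}
 F_p(z)\ge\frac{\min(\sqrt2\,\eps,\,H_j(z,p))}{1+\eps^2}.
\end{equation}
Indeed, a zero with $\tau=e^{-|t-t_i|}$ contributes at least $2\tau\cos\theta/(1+\tau^2)$. If $\tau\ge\eps$ for a neighboring zero, that zero alone gives the bound. Otherwise we add the contributions of the neighbors, including $\ell x$ if $j=n$.

\paragraph{Proof of Theorem \ref{th:mod} (Moderate Degree).}
Write $\eps=\eps_n$. The relations \eqref{rec} say exactly that
\[
 \min_{z\in\td}H_j(z,p)=\eps\qquad(0\le j\le n).
\]
They also give $p_j/p_{j+1}=\eps^2\psi_j/4\le\eps^2/8$ for $1\le j\le n$. By \eqref{lower}, $F_p\ge\eps/(1+\eps^2)\ge\eps-\eps^3$ on $\td$.

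For the reverse inequality, choose $z_j\in\td$ with $H_j(z_j,p)=\eps$. Both $p_j/|z_j|$ and $|z_j|/p_{j+1}$ are at most $\eps/\sqrt2$, so $z_j\in\cA_j$. The $i$-th zero contributes at most $\artanh u_i$ to $F_p(z_j)$, where
\[
 u_i=\frac{2p_i\Re z_j}{|z_j|^2}\quad(i\le j),\qquad u_i=\frac{2\Re z_j}{p_i}\quad(i>j).
\]
The overlap contributes $u_{n+1}$. Each $u_i$ is at most $\eps$, and their sum is at most $\eps/(1-\eps^2/8)$. Since $\artanh u\le u(1+u^2/2)$ for $u\le2/5$,
\[
 F_p(z_j)\le\eps\,\frac{1+\eps^2/2}{1-\eps^2/8}\le\eps+\eps^3<\frac12 .
\]
Lemma \ref{lem:comp} now gives $\eps_n^*\le\eps+\eps^3$.

\emph{The case $n=o(\Lambda)$.} Run the recursion with a fixed small $\eps$, such that $2y_1=8x_*/\eps^2\ge r_0$. By Lemma \ref{lem:psi}(i), $y_{j+1}\le16y_j/\eps^2$ as long as $2y_j\le r_M$. Hence all $y_j$ are defined and at most $e^{o(\Lambda)}$. Then $\eps\Psi(y_n)\ge\eps/(4y_n)>\ell$, so $\eps_n<\eps$ eventually.

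\emph{The optimal parameters.} Fix $n$ and return to the solution of \eqref{rec}. Then $y_1\to\infty$. Since $\Psi(y_n)\ge0$, we have $y_n\le Cr_M$, and so $y_j=o(r_M)$ for $j<n$. Thus
\begin{equation}\label{psij}
 \tfrac14\le\psi_j\le\tfrac12\quad(1\le j<n),\qquad 0\le\psi_n\le\tfrac12 .
\end{equation}
If $z$ is a maximizer in $\Psi(y)$, then $-|z|^{-2}$ is a subgradient of $\Psi$ at $y$. Lemma \ref{lem:psi}(ii) therefore gives, for $1\le j\le n$ and $0<\eta<1/2$,
\begin{equation}\label{slope}
 \Psi((1-\eta)y_j)\le\Psi(y_j)+\frac{C\eta}{y_j},\qquad
 \Psi((1+\eta)y_j)\le\Psi(y_j)-\frac{\eta}{Cy_j}.
\end{equation}

Apply \eqref{lower}, with $\eps_n^*$ in place of $\eps$, at the equioscillation points of $p^*$. This yields points where $H_j(z,p^*)\le\eps'$, with $\eps'=\eps_n^*(1+(\eps_n^*)^2)\sim\eps_n$. With $y_j^*=2p_j^*/\eps'$, it follows that $\Psi(y_j^*)\ge2/(\eps'p_{j+1}^*)$. Hence
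\begin{equation}\label{chain}
 \Psi(y_j^*)\ge(1-o(1))\,\frac{p_{j+1}}{p_{j+1}^*}\,\Psi(y_j)\qquad(0\le j\le n),
\end{equation}
where the ratio is $1$ for $j=n$.

For $j=0$ this gives $p_1^*\ge(1-o(1))p_1$. If $p_j^*\ge(1-o(1))p_j$ with $j<n$, then \eqref{psij} and \eqref{slope} give $\Psi(y_j^*)\le(1+o(1))\Psi(y_j)$. By \eqref{chain}, $p_{j+1}^*\ge(1-o(1))p_{j+1}$.

In the other direction, suppose that $p_{j+1}/p_{j+1}^*\ge1-o(1)$, as is true for $j=n$. Then \eqref{chain} gives $\Psi(y_j^*)\ge\Psi(y_j)-o(1/y_j)$. The second inequality in \eqref{slope} now gives $p_j^*\le(1+o(1))p_j$. The two inductions prove $p_j^*\sim p_j$. \qed

\paragraph{Proof of Corollary \ref{cor:fixed} (Fixed Degree).}
From \eqref{rec} we obtain the exact relations
\begin{equation}\label{exact}
 \eps_n^{2n}=\frac{4^nx_*}{Z\,\psi_1\cdots\psi_{n-1}}\quad(L=0),\qquad
 \eps_n^{2n+1}=\frac{4^nx_*\ell}{\psi_1\cdots\psi_n}\quad(L>0),
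\end{equation}
where $Z=\max_{\td}|z|^2/x$ is the zero of $\Psi$.

By Lemma \ref{lem:geom}(ii), $Z$ may be computed asymptotically on the rectangle. There $|z|^2/x$ increases with $|\Im z^2|$. At $z^2=r_t^2(\sinh\sigma'+i)$ it equals $\sqrt2\,r_te^{-\sigma'/2}\cosh\sigma'$, which is convex in $\sigma'$. Therefore
\[
 Z\sim\sqrt2\,r_t\max(1,e^{-\sigma/2}\cosh\sigma),\qquad \sinh\sigma=r_s^2/r_t^2 .
\]
In particular $Z\sim r_s$ if $r_s\gg r_t$.

For $1\ll y\ll r_M$, the maximizers in $\Psi(y)$ have $|z|\asymp y$. On a ray of angle $\theta$, the maximum of $y/x-y^2/|z|^2$ is $1/(4\cos^2\theta)$. Lemma \ref{lem:geom} thus gives
\[
 y\Psi(y)=o(1)+\begin{cases}1/2,&1\ll y\ll r_t,\\ \psi_\infty(y/r_t),&y\asymp r_t\ll r_s,\\ 1/4,&r_t\ll y\ll r_s.\end{cases}
\]
In the middle case, $\td/r_t$ converges locally to the set $|\Im z|\le\min(x,1/(2x))$, and for fixed $x$ the largest $|\Im z|$ is best.

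In cases 3 and 4, $y_n\le\eps_n/(2\ell)\ll r_M$, so $\psi_n\ge1/4$ as well. By \eqref{psij} and \eqref{exact}, $y_j\asymp h^{-j/n}$ in cases 1 and 2, and $y_j\asymp L^{-2j/(2n+1)}$ in cases 3 and 4. Comparing these sizes with $r_t$ gives the limits of all the $\psi_j$, except for $j=n/2$ in case 2.

In that case $y_j\sim8^jx_*/(2\eps_n^n)$, and \eqref{exact} gives $y_j^2/\psi_j\sim2^{1-n/2}x_*r_s$. Since $r_s/r_t^2=C_h/2$, the ratio $y_j/r_t$ tends to the stated $\eta$. This $\eta$ is unique because $\psi_\infty(\eta)/\eta^2$ decreases strictly from $\infty$ to $0$. Substitution in \eqref{exact} finishes the proof. \qed

\paragraph{Proof of Proposition \ref{prop:poly} (Polynomial Conditions).}
Suppose that $\sup|\rho|\le e^{-\eps}$ with $0<\eps\le1$, and put $R=\min(r_M,\eps/(2\ell))$. It suffices to prove $\eps^4R\le C_m$, so we may assume $R\ge50r_0/\eps^2$.

For $z\in\td$ with $|z|\le R$ we have $|\rho_0|\le e^{-\eps/2}$, and hence
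\[
 \eps/5\le|s(z^2)/z|\le5/\eps .
\]
Interpolate $s$ at $m+1$ points of $\td$ whose squared moduli are equally spaced in $[R^2/2,R^2]$. Lagrange's formula gives $|s(z^2)|\le C_mR/\eps$ on the disk $|z|\le R$. By the Schwarz lemma, $|s(z^2)-s(0)|\le C_m|z|^2/(\eps R)$ on this disk.

At a point of $\td$ of modulus $r_0$ we have $|s|\le5r_0/\eps$. At one of modulus $50r_0/\eps^2$ we have $|s|\ge10r_0/\eps$. Hence $5r_0/\eps\le C_m/(\eps^5R)$, as required. \qed

\section{Optimization of Conditions of High Degree}

\subsection{The Periodic Problem}

Consider zeros equally spaced in $t$, with potential
\[
 U_T(t,\theta)=\sum_{j\in\Z}\gamma_\theta\big(t-(j+\tfrac12)T\big),\qquad U_T(0,\theta)=E_\theta(T).
\]
Comparison with the integral of \eqref{g} shows that
\begin{equation}\label{mean}
 TE_\theta(T)\longrightarrow\int_\R\gamma_\theta(t)\,dt=\pi\Big(\frac\pi2-\theta\Big)=:\mu_\theta\qquad(T\to0).
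\end{equation}
We use the Jacobi functions \cite[Chapter 22]{DLMF} with modulus $\kappa$, chosen so that the quarter periods satisfy $T=2\pi K/K'$.

\begin{lemma}\label{lem:periodic}
For $0\le\theta\le\pi/4$ and all $t$,
\[
 e^{-2E_\theta(T)}=\kappa\cd^2(i\theta K'/\pi),\qquad
 U_T(t,\theta)\ge E_\theta(T)\ge(1-2\theta/\pi)E_0(T).
\]
\end{lemma}
\begin{proof}
For real $u$ and $|v|\le K'/2$, the addition theorem gives
\[
 |\sn(u+iv)|^2=\frac{\sn^2u+\varsigma^2}{1+\kappa^2\varsigma^2\sn^2u},\qquad \varsigma=|\sn iv|\le\kappa^{-1/2}.
\]
This is nondecreasing in $\sn^2u$, and it equals $1/\kappa$ for $|v|=K'/2$. Since $\cd u=\sn(u+K)$, the function
\[
 -\log\big|\sqrt\kappa\,\cd\big(K'(t+i\theta)/\pi\big)\big|
\]
is minimal in $t$ at $t=0$ and vanishes for $|\theta|=\pi/2$. On the strip $|\theta|\le\pi/2$ it has the same period, boundary values and logarithmic singularities as $U_T$. Both are harmonic elsewhere, so they coincide. This proves the identity and the first inequality. The second inequality is the minimum principle on $0<\theta<\pi/2$.
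\end{proof}

The next lemma shows that Lemma \ref{lem:cauchy} loses nothing at the extremal points of $U_T$.

\begin{lemma}\label{lem:toeplitz}
Fix $\theta\in[0,\pi/4]$. Let $X^0$ be the matrix $\big(\sech\frac{\xi-\bar\xi'}2\big)$ indexed by the $2J$ points $\xi=jT\pm i\theta$, $1\le j\le J$, each counted twice if $\theta=0$. There are positive $S$ and $b_0$, independent of $J$, such that $X^0\le SI$ and
\[
 \frac{w^*X^0w}S\ge e^{-2E_\theta(T)}\sum_j|v_j|^2+b_0\sum_{j\in\Z}|v_j+v_{j+1}|^2
\]
whenever $w_{j,\pm}=v_j/\sqrt2$, with $v$ extended by zero. On compact ranges of $T$, the numbers $S$, $1/S$ and $1/b_0$ are bounded.
\end{lemma}
\begin{proof}
The matrix $X^0$ is block Toeplitz, with Hermitian symbol
\[
 \begin{pmatrix}f_\theta&f_0\\ f_0&f_{-\theta}\end{pmatrix},\qquad
 f_\theta(\varphi)=\sum_{j\in\Z}e^{ij\varphi}\sech\Big(\frac{jT}2+i\theta\Big).
\]
Let $\bar f=(f_\theta+f_{-\theta})/2$. Its Fourier coefficients are the values at $u=jT/2$ of
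\begin{equation}\label{resech}
 \Re\sech(u+i\theta)=\cos\theta\sum_{m\ge0}\sin^{2m}\theta\,\sech^{2m+1}u>0 .
\end{equation}

\emph{The upper bound.} We use $\sech u\sech u'=(\tanh u+\tanh u')/\sinh(u+u')$. For $m\ne0$, it shows that the $m$-th Fourier coefficient of $f_\theta f_{-\theta}$ is
\[
 \frac1{\sinh(mT/2)}\sum_j\Big[\tanh\Big(\frac{jT}2+i\theta\Big)-\tanh\Big(\frac{(j-m)T}2+i\theta\Big)\Big]=\frac{2m}{\sinh(mT/2)} .
\]
This does not depend on $\theta$. So the determinant $f_\theta f_{-\theta}-f_0^2$ of the symbol is a constant $\mathcal D$.

The larger eigenvalue of the symbol is $\bar f+(\bar f^2-\mathcal D)^{1/2}$. It is largest at $\varphi=0$, because $|\bar f|\le\bar f(0)$ by \eqref{resech}. There $f_\theta=f_{-\theta}$, so its value is $S:=\bar f(0)+f_0(0)$. Hence $X^0\le SI$.

\emph{The lower bound.} On the given vectors, $X^0$ acts as the Toeplitz form with symbol $\Sigma=\bar f+f_0$. The product
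\[
 \sech u=\prod_{m\ge1}\Big(1+\frac{u^2}{\pi^2(m-\frac12)^2}\Big)^{-1}
\]
shows that $\sech u$ is a positive mixture of the Gaussians $e^{-\lambda u^2}$, $\lambda>0$. The same then holds for its powers and for \eqref{resech}. So $\Sigma$ is a positive mixture of the theta functions
\[
 \sum_jq^{j^2}e^{ij\varphi}=\prod_{m\ge1}(1-q^{2m})\big[(1-q^{2m-1})^2+2q^{2m-1}(1+\cos\varphi)\big],
\]
with $q=e^{-\lambda T^2/4}$. Each of these exceeds its value at $\pi$ by at least a positive multiple of $1+\cos\varphi$, and the multiple can be taken continuous in $q$. Therefore
\[
 \Sigma(\varphi)\ge\Sigma(\pi)+2b_0S(1+\cos\varphi),
\]
with $b_0>0$ locally uniformly in $T$.

It remains to compute $\Sigma(\pi)/S$. Comparison of poles and antiperiods gives the classical expansions
\[
 \sum_j\sech\frac{\xi-jT}2=\frac{2K'}\pi\dn\frac{K'\xi}\pi,\qquad
 \sum_j(-1)^j\sech\frac{\xi-jT}2=\frac{2K'}\pi\,\kappa\cn\frac{K'\xi}\pi .
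\]
Use them at $\xi=0$ and $\xi=2i\theta$. With $u=i\theta K'/\pi$, the duplication formulas and Lemma \ref{lem:periodic} give
\[
 \frac{\Sigma(\pi)}S=\kappa\,\frac{1+\cn2u}{1+\dn2u}=\kappa\cd^2u=e^{-2E_\theta(T)} .
\]
Parseval's identity completes the proof.
\end{proof}

\subsection{The Frequency Domain of the Algorithm}

\paragraph{Proof of Theorem \ref{th:high} (High Degree).}
We split the range of $t$ into the zones $[0,\Lambda_1]$ and $[\Lambda_1,\Lambda_2]$, with angles $\theta_1=\pi/4$ and $\theta_2=0$. The second zone is nontrivial only if $e^{\Lambda_1}=r_t$ and $e^{\Lambda_2}\le r_s$. Put
\[
 D(t)=\operatorname{dist}(t,\{0,\Lambda_1,\Lambda_2\}).
\]
Throughout, $\eps\ge\underline\eps$, and constants may depend on $\underline\eps$. By \eqref{mean}, $1/T_{\theta_\alpha}(\eps)\asymp\eps$.

\emph{Step 1: $N(\eps)\le M(\eps)+C\eps$.}
In zone $\alpha$, place a zero at each point of the lattice $(\Z+\frac12)T_{\theta_\alpha}(\eps)$. Add $\lceil C'\eps\rceil$ zeros at each of $t=0$, $\Lambda_1$ and $\Lambda_2$. The added zeros contribute at least $C'\eps e^{-D(t)}/\sqrt2$ to $F_p$.

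Points with $\ell x\ge\eps$ need no attention. All other points of $\td$ have $-C\le t\le\Lambda_2+C$. If such a $t$ lies outside the zones, or if $D(t)\le1$, the added zeros give $F_p\ge\eps$ once $C'$ is large.

Suppose then that $t$ lies in zone $\alpha$ and $D(t)>1$. The points of the corresponding lattice outside the zone would have contributed at most $C\eps e^{-D(t)}$. In the first zone, the full lattice contributes at least $\eps$, by Lemma \ref{lem:periodic} and monotonicity in $|\theta|$. In the second zone, $|\theta|\le Ce^{-D(t)}$ by Lemma \ref{lem:geom}. So the full lattice contributes at least $\eps(1-Ce^{-D(t)})$ there, again by Lemma \ref{lem:periodic}. For large $C'$, the added zeros cover both losses. Counting the zeros proves the claim.

\emph{Step 2: $N(\eps)\ge M(\eps)-C$ for $\eps\le\overline\eps$.}
In this step constants may also depend on $\overline\eps$, but not on the large margin $G\ge\log r_0$ that we choose below. Let
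\[
 I_1=[G,\Lambda_1-G],\qquad I_2=[\Lambda_1+G,\Lambda_2-G],
\]
either of which may be empty. For $t\in I_\alpha$, Lemma \ref{lem:geom} provides $z(t)\in\td$ with modulus $e^t$ and argument $\theta_\alpha+O(e^{-t})$. Since $e^{\Lambda_2}\le\eps/\ell$,
\begin{equation}\label{weight}
 \ell\Re z(t)\le\eps e^{-D(t)} .
\end{equation}
Take a longest progression of step $T_{\theta_\alpha}(\eps)$ in each $I_\alpha$. Together they have $J\ge M(\eps)-CG$ terms. We claim that $N(\eps)\ge J$ for a suitable constant $G$.

Form the matrix $X$ of Lemma \ref{lem:cauchy} on the points $z(t)$ and $\overline{z(t)}$, for $t$ in the progressions. In zone $\alpha$ use the weights $a_j=\sqrt{2z_j/S_\alpha}$, with $S_\alpha$ from Lemma \ref{lem:toeplitz}. Note that
\[
 \frac{2\sqrt z\,\overline{\sqrt{z'}}}{z+\overline{z'}}=\sech\frac{\log z-\overline{\log z'}}2 .
\]
Thus $X=\widehat X+Y$, where $\widehat X$ is block diagonal with blocks $X^0/S_\alpha$. The entry of $Y$ belonging to $t$ and $t'$ is
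\[
 O\big((e^{-t}+e^{-t'})e^{-|t-t'|/2}\big)\ \text{ within a zone},\qquad O\big(e^{-|t-t'|/2}\big)\ \text{ between zones}.
\]
The absolute row sums of $Y$ are therefore $O(e^{-D(t)/2})$. With $V=\operatorname{diag}(e^{-D(t)/2})$, this gives $-CV\le Y\le CV$, and so $X\le I+CV$.

Suppose that $n<J$ and $\delta_n^*\le e^{-\eps}$. Apply Lemma \ref{lem:cauchy} to the $J$-dimensional space of vectors with equal entries $v_j/\sqrt2$ at the two points of each conjugate pair. Using \eqref{weight}, we obtain $w\ne0$ with
\[
 w^*\widehat Xw\le e^{-2\eps}\,w^*w+C\,w^*Vw .
\]
Let $\mathcal E>0$ be the sum, over both zones, of $\sum_j|v_j+v_{j+1}|^2$. By Lemma \ref{lem:toeplitz}, $\mathcal E\le C\,w^*Vw$.

If $v_j$ belongs to the $m$-th term from the nearer end of its progression, then $|v_j|^2\le m\mathcal E$, by telescoping and the Cauchy--Schwarz inequality. At that term, $D(t)\ge G+(m-1)T_{\theta_\alpha}(\eps)$. Summing over $m$ gives $w^*Vw\le Ce^{-G/2}\mathcal E$. For $G$ large this is a contradiction, which proves the claim. Steps 1 and 2 prove (a).

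\emph{Step 3: large $\eps$.}
Here we use the usual averaging of potentials, with $I_\alpha$ and $z(t)$ as above. For $\Re q>0$, termwise integration of \eqref{g} gives
\[
 \int_\R g(e^{t+i\theta},q)\,dt=\pi\Big(\frac\pi2-\max(|\theta|,|\phi|)\Big)\le\mu_{|\theta|} .
\]
Perturbing $\theta$ by at most $\eta$, in a way that may depend on $t$, changes the integrand in $L^1$ by at most $4\sum_mm^{-2}\min(2,m\eta)$. This tends to zero with $\eta$. Also $0\le g\le\gamma_0(t-t')$, and one of $I_1$, $I_2$ is at distance at least $G$ from $t'$. For $\Re q\le0$ we have $g\le0$. Hence, for all $q$,
\[
 \sum_\alpha\frac1{\mu_{\theta_\alpha}}\int_{I_\alpha}g(z(t),q)\,dt\le1+\eta(G),
\]
where $\eta(G)\to0$ as $G\to\infty$. Integrating \eqref{sym} in the same way and using \eqref{weight}, we get
\[
 (1+\eta(G))\,N(\eps)\ge(1-e^{-G})\,\eps\Big(\frac{\Lambda_1}{\mu_{\pi/4}}+\frac{\Lambda_2-\Lambda_1}{\mu_0}-CG\Big).
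\]

Now $M(\eps)\asymp\eps\Lambda_2$, and $\Lambda_2\to\infty$ uniformly. Given $\eta>0$, the last inequality and \eqref{mean} provide $\overline\eps$ such that eventually $N(\eps)\ge(1-\eta)M(\eps)$ for all $\eps\ge\overline\eps$. Step 2 gives the same bound on $[\underline\eps,\overline\eps]$, and Step 1 gives the reverse bound. This proves (b).

\emph{Step 4: inversion.}
We can write
\[
 M(\eps)=\int_0^{\Lambda_2}\frac{dt}{T_{\theta(t)}(\eps)},
\]
where $\theta(t)=\pi/4$ for $t<\log r_t$ and $\theta(t)=0$ otherwise. So $M$ is continuous, unbounded, and strictly increasing where it is positive. Since $T_\theta(\eps)\to\infty$ as $\eps\to0$, the hypothesis of (c) keeps $\eps=M^{-1}(n)$ away from zero.

Fix $\lambda>1$. By \eqref{mean} and continuity, $T_\theta(\eps)/T_\theta(\lambda\eps)$ is bounded below by a constant greater than $1$ when $\eps$ stays away from zero. The same is then true of $M(\lambda\eps)/M(\eps)$ and of $M(\eps)/M(\eps/\lambda)$. By (b), eventually $N(\eps/\lambda)\le n<N(\lambda\eps)$, that is, $\eps/\lambda\le\eps_n^*<\lambda\eps$. This proves (c). \qed

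\section{Conclusion}

The best convergence factor in \eqref{best} is now known asymptotically for every degree and every relation between $h$, $\Delta t$ and $L$, together with explicit parameters that achieve it asymptotically. Convergence independent of the mesh requires a number of parameters proportional to $\Lambda$, and Theorem \ref{th:high} gives that number up to a bounded error.

We have not settled uniqueness of the optimizer when $n\ge3$ and $\delta_n^*<e^{-1/2}$. The results concern the Fourier model for two half-spaces, as does the analysis in \cite{BGGH}, and symbols that are functions of $\mathcal Z$. We make no claim about decompositions with cross points or about fully discrete schemes.

\end{document}
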